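\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\ord}{ord}

\title{Graphs whose Eulerian trails have few labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the edges of a graph are labeled invertibly in an arbitrary group. When do the Eulerian trails between two fixed vertices have at most $k$ different labels? Kim, McCarty, and McFarland answered this question for $k=1$. We prove a structure theorem for every $k$, with bounds that depend on neither the graph nor the group. A $3$-edge-connected graph has boundedly many labels if and only if, after factoring out a bounded normal subgroup and then a central subgroup of exponent at most $2$, we can delete boundedly many edges so that each component is labeled over a group of bounded order. In a general graph with few labels, every $3$-edge-connected part has this structure.
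\end{abstract}

\section{Introduction}

In a group-labeled graph $(G,\gamma)$, the two orientations of each edge carry mutually inverse elements of a group, and the label of a walk is the product of the elements along it. All Eulerian trails from a vertex $a$ to a vertex $b$ use the same edges. Their labels can still differ, because the trails use those edges in different orders and directions.

Kim, McCarty, and McFarland~\cite{KMM} determined when these trails have only one label. For a $3$-edge-connected graph this happens exactly when, up to shifting, the graph is labeled over some $\mathbb Z_2^r$. They left open the problem of understanding which labels occur in general. We extend their structure theorem from one label to any bounded number of labels.

Several new phenomena appear, and three of them are visible on a single vertex with loops. First, $k-1$ loops labeled by a generator of $\mathbb Z$ give only $k$ labels, so a few edges may be arbitrary. Second, any number of loops labeled in a group of order $k$ give at most $k$ labels. Third, loops labeled by all the elements of an extraspecial $2$-group give only two labels, although this group can be huge and its center has order $2$. Furthermore, different places can use different finite groups. Join two vertices by four edges with identity labels, and put many loops labeled $s$ at one and many loops labeled $s'$ at the other. If $s$ and $s'$ are involutions, then the number of labels is bounded, even when $ss'$ has infinite order.

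We prove that these examples show everything that can happen. Let $(G,\gamma)$ be connected. Shift so that some spanning tree has identity labels, and let $\Gamma$ be the group generated by the labels. We say that $(G,\gamma)$ is \emph{$t$-tame} if there are normal subgroups $N\le A$ of $\Gamma$ and a set $Z\subseteq E(G)$ such that
\begin{enumerate}
\item[(T1)] $|N|\le t$ and $|Z|<t$,
\item[(T2)] $A/N$ is central in $\Gamma/N$ and has exponent at most $2$, and
\item[(T3)] for each vertex $v$, the closed walks of $G-Z$ at $v$ have at most $t$ labels modulo $A$.
\end{enumerate}
Thus $(G,\gamma)$ is $1$-tame exactly when $\Gamma\cong\mathbb Z_2^r$ for some $r$.

\begin{theorem}\label{thm:main}
There are functions $f$ and $g$ with $f(1)=g(1)=1$ such that the following holds for every $3$-edge-connected graph which is labeled over any group and has an Eulerian trail from $a$ to $b$.
\begin{enumerate}
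\item If the Eulerian trails from $a$ to $b$ have at most $k$ labels, then the labeled graph is $f(k)$-tame.
\item If the labeled graph is $t$-tame, then these trails have at most $g(t)$ labels.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:general} gives the version for graphs which are not $3$-edge-connected, and for one label it recovers the main theorem of~\cite{KMM}. Tameness does not mention $a$ or $b$. So in a $3$-edge-connected Eulerian graph, having $k$ labels at one starting vertex forces at most $g(f(k))$ labels at every other.

Over a torsion-free group, $N$, $A$, and the groups in (T3) are all trivial. Then the number of labels is bounded if and only if, after shifting, only boundedly many edges have non-identity labels. In this case we can also list the labels in polynomial time for each fixed $k$; see Corollary~\ref{cor:algorithm}.

Our function $f$ is very large, while the first example above only shows that $f(k)\ge k$. We leave open whether $f$ can be taken to be a polynomial, and whether the algorithm extends to all groups.

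\subsection*{Related Work}

The closest result is that of~\cite{KMM}, and our Lemma~\ref{lem:squares} is a relative version of its Proposition~3.1. For paths instead of Eulerian trails, Kawase, Kobayashi, and Yamaguchi~\cite{KKY} characterized when there are exactly two labels.

Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite{EMMPW} study \emph{full immersions} of Eulerian group-labeled graphs, which are immersions that use every edge. Barabash, Geelen, McCarty, McFarland, and Wollan~\cite{BGMMW} test for them in $4$-regular graphs labeled over a fixed $\mathbb Z_2^r$. McCarty, McFarland, and Wollan~\cite{MMW} describe the graphs which are labeled over a finite group and forbid an immersion, with bounds that depend on the group. For a fixed finite group Theorem~\ref{thm:main} is trivial; its content is that the bounds hold over all groups at once.

We borrow several ideas. Reversing subcircuits of an Eulerian trail goes back to Kotzig~\cite{Kotzig}; see also Bouchet~\cite{Bouchet}. Growing a subgroup until a small edge-cut appears is the strategy of Geelen and Gerards~\cite{GG} and of~\cite{MMW}, and like the latter we use a theorem of Pap~\cite{Pap}. Routers were used for Eulerian digraphs by Cavallaro, Kawarabayashi, and Kreutzer~\cite{CKK}. We find ours with the grid theorems of~\cite{RST} and~\cite{CDKS}.

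\subsection*{Outline}

In Section~\ref{sec:prelim} we prove the easy direction, reduce to $4$-regular graphs, and give each vertex a value with respect to an Eulerian trail. In Section~\ref{sec:central} we find $N$ and $A$ (Proposition~\ref{prop:central}). In Section~\ref{sec:edges} we find $Z$ (Proposition~\ref{prop:edges}), which completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:general} treats general graphs, and Section~\ref{sec:algorithm} gives the algorithm.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and may have loops and parallel edges. A \emph{circuit} is a closed trail, and $\delta(X)$ is the set of edges with exactly one end in $X$. \emph{Shifting} means choosing an element $g_v$ for each vertex $v$ and replacing the label $\gamma(\vec e)$ of each arc from $u$ to $v$ by $g_u\gamma(\vec e)g_v^{-1}$. This does not change the number of labels of Eulerian trails from $a$ to $b$.

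The \emph{group} of a connected labeled graph $B$ at a vertex $v$ consists of the labels of its closed walks at $v$. Shifting, or changing $v$, conjugates this group. We write $\ord(B)$ for its order, which may be infinite. For a group $K$, we write $K^2$ for the subgroup generated by all squares. This is the smallest normal subgroup with an elementary abelian $2$-group as quotient. We set $[x,y]=xyx^{-1}y^{-1}$.

We begin with the second part of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:converse}
The Eulerian trails from $a$ to $b$ in a $t$-tame graph have at most $t\,2^t\,t!\,(t2^{t^2})^t$ labels, and at most one label if $t=1$.
\end{lemma}
\begin{proof}
The case $t=1$ is clear. Factoring out $N$ divides the number of labels by at most $t$, so assume that $N=1$. Shift so that each component $B$ of $G-Z$ has a spanning tree with identity labels. Then $B$ is labeled over its group $H_B$. Let $H'_B$ be generated by a set of coset representatives of $H_B\cap A$ in $H_B$. By Schreier's lemma $H_B'\cap A$ is generated by at most $t^2$ elements, so $|H'_B|\le t2^{t^2}$.

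Write $\gamma(\vec e)=\rho(\vec e)\alpha_e$, where $\alpha_e\in A$ and $\rho$ is a labeling which takes each $B$ into $H'_B$. Every Eulerian trail $T$ satisfies $\gamma(T)=\rho(T)\prod_e\alpha_e$. Finally, $\rho(T)$ is determined by the order and directions of the edges in $Z$, together with at most $t$ elements of the groups $H'_B$.
\end{proof}

\subsection*{Reducing to $4$-regular graphs}

We turn to the first part of Theorem~\ref{thm:main}. We can take $f(1)=1$ by~\cite[Proposition~3.1]{KMM}. From now on, \emph{bounded} means bounded by a function of $k$, unless we say otherwise.

\begin{lemma}\label{lem:regular}
It suffices to find $N$, $A$, and $Z$ satisfying \textup{(T1)--(T3)} with bounded $t$ in the following setting. The graph $G$ is loopless, $4$-regular, and $4$-edge-connected. It has an edge $e_0$ from $b$ to $a$ with label $1$, and it is labeled over the group $\Gamma$ of $G-e_0$ at $a$. The Eulerian trails of $G-e_0$ from $a$ to $b$ have at most $k$ labels.
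\end{lemma}
\begin{proof}
A graph with at most one edge is $2$-tame. Otherwise, shift as in the introduction and add $e_0$. The result is Eulerian, hence $4$-edge-connected, and its loops are at vertices of degree at least $6$.

Replace each vertex of degree $2d\ge6$, in turn, by $d$ paths with identity labels, called \emph{lines}. Any two lines share exactly one vertex, and each new vertex is on exactly two lines. Attach the $2d$ old half-edges to the $2d$ ends of the lines, using both ends of one line for each loop.

Suppose that this creates a cut $\delta(X)$ of size $2$. The lines which avoid the cut lie on one side, say outside $X$, and they contain all but at most one new vertex. The cut is not an old cut, so $X$ contains exactly one new vertex $x$. Both cut edges are then line edges at $x$. But now $\delta(X\setminus\{x\})$ is an old cut of size $2$, a contradiction. So the final graph is $4$-edge-connected. Contracting the lines shows that its Eulerian trails have no new labels.

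Suppose that $N$, $A$, and $Z'$ work for the final graph. Let $Z$ consist of the original edges which are in $Z'$ or are attached to a line that meets $Z'$. Then $|Z|\le2|Z'|$. At each old vertex, the lines which avoid $Z'$ pairwise intersect. So the closed walks at that vertex which avoid $Z$ lift to closed walks at a common vertex which avoid $Z'$ and have the same labels. Thus (T3) holds for $Z$.
\end{proof}

We work in this setting until the end of Section~\ref{sec:edges}. A \emph{tour} is an Eulerian trail of $G-e_0$ from $a$ to $b$. We think of it as starting and ending in the middle of $e_0$, so that it passes through every vertex twice.

\subsection*{Values and crossings}

Let $P$ be a tour or any other trail. The \emph{potential} $p$ of a position on $P$ is the label of the initial segment ending there. A vertex is \emph{single} or \emph{double} if $P$ passes through it once or twice, respectively; starting or ending at a vertex does not count as a pass. If $v$ is double, with first position $v^-$ and second position $v^+$, then $P[v]$ is the circuit between these positions. The \emph{value} of $v$ is
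\[
x_v=x_v^P=p(v^-)p(v^+)^{-1}.
\]
Consider a walk from the start of $P$ to its end which moves along $P$ in either direction and sometimes jumps between the two positions of a vertex. Its label is $w\gamma(P)$, where $w$ is the product, in order, of a factor $x_v$ for each jump from $v^-$ to $v^+$ and a factor $x_v^{-1}$ for each jump from $v^+$ to $v^-$. In particular, the values of a tour generate $\Gamma$.

Double vertices $u$ and $v$ \emph{cross} if their positions alternate. This defines the \emph{crossing graph} of $P$. A set of double vertices is \emph{connected}, or a \emph{clique}, if it is so in the crossing graph. The \emph{span} of a connected set $F$ is the union of the circuits $P[v]$ with $v\in F$; it is a subtrail of $P$.

We write $P*v$ for the trail obtained by reversing $P[v]$. This \emph{reversal} multiplies potentials on the left by $1$, $x_v$, or $x_v^2$, according to whether the position is before, inside, or after $P[v]$. Hence
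\begin{equation}\label{eq:reversal}
\gamma(P*v)=x_v^2\gamma(P)\qquad\text{and}\qquad x_u^{P*v}\in\langle x_v\rangle\, x_u^{\pm1}\,\langle x_v\rangle .
\end{equation}
In the crossing graph, the reversal switches adjacency between each two neighbors of $v$ and changes nothing else.

\begin{lemma}\label{lem:span}
The crossing graph of a tour is connected. If $P$ is a trail which starts at a vertex that it never passes through, then each component $F$ of its crossing graph has a vertex $v$ such that $P[v]$ contains a single vertex.
\end{lemma}
\begin{proof}
Suppose that the span of a component $F$ has no single vertex. Then each vertex of the span has both its positions in the span. So the set $X$ of these vertices has $|\delta(X)|\le2$, and $X=V(G)$. In the second case this is impossible. For a tour it implies that $a\in F$, so there is only one component.
\end{proof}

The next lemma brings a useful value next to a single vertex.

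\begin{lemma}\label{lem:move}
Let $F$ be a component of the crossing graph of a trail $P$, let $z$ be a single vertex in its span, and let $H$ be a subgroup which does not contain all the values of $F$. Then reversals at vertices whose current values are in $H$ produce a trail $P'$ with a double vertex $u$ such that $x_u^{P'}\notin H$ and $z$ is on $P'[u]$. In particular, each potential is only multiplied on the left by an element of $H$.
\end{lemma}
\begin{proof}
Take a shortest path in the crossing graph from a vertex $u\in F$ with $x_u\notin H$ to a vertex whose circuit contains $z$. If the path has a second vertex $w$, then $x_w\in H$, and we reverse at $w$. The value of $u$ stays outside $H$ by~\eqref{eq:reversal}. If $w$ is the last vertex, then the circuit of $u$ now contains $z$. Otherwise $z$ is not on $P[w]$, and $u$ now crosses the third vertex, so the path has become shorter. We repeat.
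\end{proof}

\section{The central subgroup}\label{sec:central}

Let $C$ be the centralizer of $\Gamma^2$ in $\Gamma$, and let $N=[C,C]$. Define $A$ so that $A/N$ consists of the central elements of $\Gamma/N$ of order at most $2$. Then (T2) holds. In this section we prove the following.

\begin{proposition}\label{prop:central}
The group $N$ has bounded order, and every clique of every tour has boundedly many values modulo $A$.
\end{proposition}

Our strategy is to find a bounded set of vertices whose values control all squares and commutators. For a tour $T$ and a set $W$ of vertices, let $\langle W\rangle$ be the group generated by the values of $W$. Let $\Lambda_T(W)$ be the set of elements $\gamma(T')\gamma(T)^{-1}$, where $T'$ is a tour which pairs up the edges at each vertex outside $W$ as $T$ does. Then $|\Lambda_T(W)|\le k$. Each of these elements is a word in the values of $W$ in which every vertex appears zero or two times, so $\Lambda_T(W)\subseteq\langle W\rangle^2$.

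Two tours \emph{agree on $W$} if the vertices of $W$ occur in the same sequence along both and have the same values. Such tours have the same set $\Lambda_T(W)$.

\begin{lemma}\label{lem:squares}
There is a non-decreasing function $\ell$ such that the following holds. If $W\subseteq W'$ are connected sets of a tour $T$ and $\Lambda_T(W')\subseteq\langle W\rangle^2$, then $\langle W'\rangle^2=\langle W\rangle^2$. If moreover $\Lambda_T(W')=\Lambda_T(W)$, then for all $u,v\in W'$, both $x_u^2$ and $[x_u,x_v]$ are words of length at most $\ell(|W'|)$ in the values of $W$.
\end{lemma}
\begin{proof}
For the first statement we can add one vertex at a time, so let $W'=W\cup\{v\}$. Put $K=\langle W\rangle$, $M=K^2$, and $x=x_v$. Then $x^2\in M$ by~\eqref{eq:reversal}. Consider the subgroup
\[
L(x)=\{h\in K: xhx^{-1}\in hM\}.
\]
Since $K/M$ is abelian and $x^{-1}\in Mx$, we have $L(\alpha x^{\pm1}\beta)=L(x)$ whenever $\alpha\in K$ and $\beta\in L(x)$.

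We show that $x_u\in L(x)$ for each $u\in W$. We use induction on the distance from $u$ to $v$ within $W'$, for all tours simultaneously. If $u$ crosses $v$, we can exchange the two subtrails that run from one to the other in the same direction. So $\Lambda_T(W')$ contains $x_ux^{-1}x_u^{-1}x$ or $xx_u^{-1}x^{-1}x_u$, and $x_u\in L(x)$. Otherwise, let $w$ follow $u$ on a shortest path to $v$. By induction $x_w\in L(x)$. By~\eqref{eq:reversal}, reversing at $w$ preserves $K$, the hypothesis, and the subgroup $L(x)$. It also brings $u$ closer to $v$. So $x_u^{T*w}\in L(x)$, and hence $x_u\in L(x)$.

Thus $L(x)=L(x^{-1})=K$. So $x$ normalizes $K$ and $M$, and $\langle W'\rangle/M$ is generated by commuting elements of order at most $2$. This proves the first statement.

For the second, form a group $U$ with one generator for each vertex of $W'$. For each word which defines an element of $\Lambda_T(W')$, choose a word which defines the same element of $\Lambda_T(W)$, and impose the relation that these words are equal. By prescribing potentials along $T$, we can label $G$ over $U$ so that the generators are the values of $W'$. The first statement did not use the bound $k$, so it applies to this labeling. It expresses each square and commutator of generators as a word in the generators from $W$, and these identities also hold in $\Gamma$. For each size of $W'$ there are only finitely many such presentations, which gives $\ell$.
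\end{proof}

Next we show that few labels allow us to shorten paths in the crossing graph.

\begin{lemma}\label{lem:short}
Let $T$ be a tour, and let $X$ be a connected set which contains $a$.
\begin{enumerate}
\item The group $\Gamma$ is generated by the elements $x_u^{T'}$, where $T'$ agrees with $T$ on $X$ and $u$ has distance at most $2k+1$ from $X$ in the crossing graph of $T'$.
\item For each non-empty clique $R$ of $T$, there is a tour $T'$ in which $R$ is a clique at distance at most $2k+1$ from $X$. Moreover, there are $h\in\Gamma$ and $\varepsilon=\pm1$ with $x_r^{T'}=h(x_r^T)^\varepsilon h^{-1}$ for all $r\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
First observe that if $X_1\ni a$ and $X_2$ are disjoint connected sets with no crossing between them, then the span of $X_2$ avoids $X_1$. Indeed, for $v\in X_2$, the circuit $T[v]$ contains all the positions of $X_1$ or none of them, and it does not contain $a^-$.

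Let $w_0w_1\dots w_d$ be a shortest path from $X$ to a vertex $u$, or to $R$, and suppose that $d\ge2k+2$. For $0\le i\le k$, let $T_i$ be obtained by reversing at $w_2,w_4,\dots,w_{2i}$. Two of these tours have the same label, say $T_i$ and $T_j$ with $i<j$. Let $I$ be the span of $\{w_{2i+2},\dots,w_d\}$ in $T$, and let $I'$ be obtained from $I$ by reversing at $w_{2i+2},w_{2i+4},\dots,w_{2j}$. By the observation, $I$ avoids $X$ and $w_1,\dots,w_{2i}$. So $I$ or its inverse is a subtrail of $T_i$, and cancellation gives $\gamma(I')=\gamma(I)$.

Replacing $I$ by $I'$ in $T$ therefore gives a tour which agrees with $T$ on $X$. In its crossing graph, omitting $w_{2i+2},w_{2i+4},\dots,w_{2j}$ from our path leaves a shorter induced path. No adjacency to $X$, or to $R$, has changed. We repeat with this path until its length is at most $2k+1$.

For the first part, \eqref{eq:reversal} shows that the final value of $u$ is in $Kx_u^{\pm1}K$, where $K$ is generated by the original values of $w_1,\dots,w_{d-1}$. By induction on $d$, the stated elements generate every $x_u^T$. For the second part, the observation shows that the span of $R$ avoids each vertex at which we reverse. So it remains a subtrail, possibly inverted.
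\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:central}]
Fix a non-empty clique $R$ of a tour $T$. Apply the second part of Lemma~\ref{lem:short} with $X=\{a\}$; this preserves the number of values of $R$ modulo $A$. So we may assume that some connected set $W$ of size at most $2k+2$ contains $a$ and meets $R$.

An \emph{extension} of $(T,W)$ is a pair $(T',W')$ such that $T'$ agrees with $T$ on $W\cup R$, and $W'\supseteq W$ is a connected set of $T'$ with $|W'|\le|W|+2k+2$. A \emph{$j$-fold extension} is the result of at most $j$ successive extensions. The \emph{values} of $(T',W')$ are the elements $x_u^{T'}$ with $u\in W'$. Applying Lemma~\ref{lem:short} to $X=W\cup R$ shows that, for each pair which arises,
\begin{equation}\label{eq:generate}
\text{the values of all its extensions together generate $\Gamma$.}
\end{equation}

Let $s(n)$ be the number of $n$-tuples of group words of length at most $\ell(n+2k+2)$ in $n$ letters. While some $(s(|W|)+2)$-fold extension has $\Lambda_{T'}(W')\neq\Lambda_T(W)$, replace $(T,W)$ by it. This happens fewer than $k$ times, so the final set $W$ is bounded. Put $s=s(|W|)$ and $M=\langle W\rangle^2$. By Lemma~\ref{lem:squares}, every $(s+2)$-fold extension has $\langle W'\rangle^2=M$. Moreover, the squares and commutators of its values lie in a single bounded subset of $M$, which does not depend on the extension.

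\begin{claim}
We have $M=\Gamma^2$, and some $s$-fold extension $(T_1,W_1)$ satisfies $\Gamma=\langle W_1\rangle C$.
\end{claim}
\begin{proof}
Each value $y$ of an extension $(T',W')$ normalizes $M=\langle W'\rangle^2$. So $M$ is normal by~\eqref{eq:generate}. Also $y$ remains a value of every extension of $(T',W')$. Applying~\eqref{eq:generate} to $(T',W')$, we see that $y$ is central modulo $M$. As $y^2\in M$, it follows that $M=\Gamma^2$.

The action of $y$ on $\langle W\rangle$ by conjugation is determined by the commutators $[y,x_u]$ with $u\in W$. So there are at most $s$ such actions, and $\Gamma/C$ is generated by at most $s$ elements. Thus $|\Gamma/MC|\le2^s$. As long as $\langle W'\rangle C\ne\Gamma$, a further extension enlarges this subgroup by~\eqref{eq:generate}. So $s$ extensions suffice.
\end{proof}

Let $K=\langle W_1\rangle$, which is normal because it contains $\Gamma^2$. The \emph{type} of an element is the automorphism of $K$ that it induces by conjugation. The values of the $2$-fold extensions of $(T_1,W_1)$ have boundedly many types. Elements of the same type are congruent modulo $C$. So for each type we can fix $m\in K$ such that $\hat y=m^{-1}y$ is in $C$ for all $y$ of that type.

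We now bound $N$. The group $C\cap M$ is central in $C$ and contains $C^2$. So the commutator map on $C$ is multiplicative in each argument and depends only on classes modulo $C\cap M$. Hence $N$ is an elementary abelian $2$-group, and it suffices to find boundedly many generators. Let $N_0$ be generated by
\[
[\hat y,\hat y'],\qquad[\hat y,c],\qquad\text{and}\qquad[c,c'],
\]
where $y$ and $y'$ are values of a common $2$-fold extension of $(T_1,W_1)$, and $c,c'\in C\cap K$. The first commutator is determined by $[y,y']$ and the two types. The others are determined by the type of $y$ and the classes of $c$ and $c'$ in $K/M$, a group of order at most $2^{|W_1|}$. So there are boundedly many of these generators.

Since $C/(C\cap K)\cong\Gamma/K$, whenever some elements $y$ generate $\Gamma$, the elements $\hat y$ together with $C\cap K$ generate $C$. Let $y$ be a value of an extension $(T',W')$ of $(T_1,W_1)$. Applying~\eqref{eq:generate} to $(T',W')$ shows that $\hat y$ is central in $C/N_0$. Applying it to $(T_1,W_1)$ then shows that $C/N_0$ is abelian. Thus $N=N_0$.

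Finally, $(T_1,W_1\cup\{r\})$ is an extension of $(T_1,W_1)$ for each $r\in R$. So the values of $R$ have boundedly many types and squares. Suppose that two of them, $y$ and $y'$, have the same type and square, and put $c=y^{-1}y'$. Then $c$ centralizes $K$ and lies in $C$, so it is central in $\Gamma=KC$ modulo $N$. From $y^2=(yc)^2$ we get $c^2\in N$. Hence $c\in A$.
\end{proof}

\section{The 3-edge-connected case}\label{sec:edges}

It remains to find $Z$. We apply the next proposition to the labeling over $\Gamma/A$. Together with Lemma~\ref{lem:regular} and Proposition~\ref{prop:central}, it completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:edges}
Suppose that every clique of every tour has at most $q$ values. Then there is a set $Z$ of edges, of size bounded in terms of $q$, such that every component $B$ of $G-Z$ has $\ord(B)\le q^{q^2}$.
\end{proposition}

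We assume this hypothesis throughout the section, and all constants may depend on $q$. Put $\kappa=q^{q^2}$. A connected labeled graph $B$ is \emph{large} if $\ord(B)>\kappa$ and \emph{small} otherwise.

We produce cliques as follows. A \emph{ladder} consists of distinct vertices $u_0,\dots,u_n$ and edge-disjoint trails $P$ and $Q$ from $u_0$ to $u_n$, each passing through $u_1,\dots,u_{n-1}$ in this order. We require that the remaining edges form a connected graph which contains $u_0$, $u_n$, and $e_0$. The \emph{values} of the ladder are the elements $\gamma(P_i)\gamma(Q_i)^{-1}$ for $0<i<n$, where $P_i$ and $Q_i$ are the initial segments ending at $u_i$.

\begin{lemma}\label{lem:ladder}
A ladder has at most $q$ values.
\end{lemma}
\begin{proof}
The remaining edges split into two trails $S$ and $S'$ from $u_n$ to $u_0$. Start the circuit $PSQS'$ at $e_0$, inverting it if necessary. This gives a tour in which $\{u_1,\dots,u_{n-1}\}$ is a clique. The values of this clique are $h(\gamma(P_i)\gamma(Q_i)^{-1})^{\varepsilon}h'$ for some fixed $h$, $h'$, and $\varepsilon=\pm1$.
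\end{proof}

\subsection*{Nested cuts}

We first rule out many large pieces in a row. We need one fact about groups, whose proof ends with the standard argument for Dicman's lemma.

\begin{lemma}\label{lem:palindromes}
Let $\Sigma$ be a subset of a group which contains $1$ and is closed under inverses. Let $\Pi_j$ be the set of products $y_1\cdots y_j\,y\,y_j\cdots y_1$ of elements of $\Sigma$. If $|\Pi_q|\le q$, then $|\langle\Sigma\rangle|\le\kappa$.
\end{lemma}
\begin{proof}
We have $\Pi_j\subseteq\Pi_{j+1}$, and $\Pi_j$ determines $\Pi_{j+1}$. So the sequence is constant from $\Pi=\Pi_q$ onwards. The set $\Pi$ contains all powers of each $y\in\Sigma$, so $y$ has order at most $q$. If $w$ is a word over $\Sigma$ and $w^*$ is the same word read backwards, then $wyw^{-1}=(wyw^*)(ww^*)^{-1}\in\Pi\Pi^{-1}$. So the conjugates of $\Sigma$ in $\langle\Sigma\rangle$ can be listed as $c_1,\dots,c_r$ with $r\le q^2$. Since $c_jc_i=c_i(c_i^{-1}c_jc_i)$, the lexicographically first shortest word for any element has the form $c_1^{n_1}\cdots c_r^{n_r}$. There are at most $q^r$ such elements.
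\end{proof}

\begin{lemma}\label{lem:nested}
For each $w$ there is an $n$ such that there are no vertex sets $X_0\subseteq\dots\subseteq X_n$ for which every $|\delta(X_i)|\le w$ and every $G[X_i\setminus X_{i-1}]$ has a large component.
\end{lemma}
\begin{proof}
Suppose that such a sequence exists with $n$ sufficiently large in terms of $q$ and $w$. Discard its two ends. Color each pair $i<j$ by the minimum of $|\delta(X)|$ over $X_i\subseteq X\subseteq X_j$. By Ramsey's theorem we may assume that all pairs have the same color $d_0$. Take a minimum cut between the first and second sets, another between the third and fourth, and so on. This gives a new long sequence as in the statement. By Menger's theorem, there are $d_0$ edge-disjoint paths which cross each of its cuts exactly once and contain all the edges of these cuts.

For each $i<j$, choose a large component of $G[X_j\setminus X_i]$, and color the pair by the set of paths which meet it. Applying Ramsey's theorem again, we obtain disjoint sets $Y_0,\dots,Y_{L+1}$, with $L$ as big as we wish, that induce large connected graphs and meet the same $d\le w$ paths. For $1\le i\le L$, the cut $\delta(Y_i)$ consists of the $d$ path edges to $Y_{i-1}$ and the $d$ path edges to $Y_{i+1}$. Thus $d\ge2$. By passing to a subinterval, we may assume that $e_0$ has no end in $Y^*=Y_1\cup\dots\cup Y_L$.

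The edges of $G[Y_i]$ outside the paths form a graph with even degrees, so they can be spliced into the paths. Hence the edges with an end in $Y^*$ can be partitioned into $d$ trails from $Y_0$ to $Y_{L+1}$. We call the trails of any such partition \emph{strands}. Let $p_s$ be the potential of strand $s$, which we may multiply on the left by any constant. If distinct strands $s$ and $t$ pass through $v\in Y^*$, then the \emph{value of $v$ from $s$ to $t$} is $p_s(v)p_t(v)^{-1}$.

\begin{claim}\label{clm:strands}
Take a sequence of common vertices of two strands, chosen from distinct sets $Y_i\subseteq Y^*$ in order. Apart from the first and last, they have at most $q$ values from one strand to the other.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:ladder}, it suffices to check that the parts of the two strands between the first and last vertex form a ladder. Every remaining edge is joined by remaining edges to $Y_0$ or $Y_{L+1}$. If $d\ge3$, a third strand joins these two sets. If $d=2$, they are joined in $G-Y^*$, since $G$ has no $2$-edge-cut.
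\end{proof}

For a union $Y$ of consecutive sets among $Y_1,\dots,Y_L$, let $D(Y)$ be the following labeled graph. Its vertices are the strands, and each vertex of $Y$ on two distinct strands gives an edge between them, labeled by its value. This graph is connected, and multiplying the potentials by constants shifts it. Divide $Y_1,\dots,Y_L$ into \emph{blocks}, each the union of $\kappa+1$ consecutive sets.

\begin{claim}
We can choose the strands so that $D(Y)$ is large for every block $Y$.
\end{claim}
\begin{proof}
Let $Y'$ be the union of the first few sets of a block, and let $Y_i$ be the next set. Suppose that $D(Y')$ is small, and shift so that it is labeled over its group $H$. It suffices to change the strands inside $Y_i$ so that some edge of $D(Y_i)$ has a label outside $H$, since then $\ord(D(Y'\cup Y_i))>|H|$.

Suppose that there is no such edge yet. As $G[Y_i]$ is large, some vertex of $Y_i$ is double on a strand $s$ and has a value outside $H$. Apply Lemmas~\ref{lem:span} and~\ref{lem:move}. After reversals inside $Y_i$, strand $s$ has a double vertex $u$ with $x_u\notin H$ whose circuit contains a vertex $z$ of another strand $t$. The value $y$ of $z$ from $s$ to $t$ is still in $H$. Remove this circuit from $s$ and splice it into $t$ at $z$, keeping its direction. Now $u$ is on both strands, and its value from $s$ to $t$ is $x_uy\notin H$.
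\end{proof}

In each block choose a large connected spanning subgraph of $D(Y)$ with at most $d+\kappa$ edges, and number its edges. In many blocks these subgraphs are the same when we ignore labels. Apply Claim~\ref{clm:strands} to the first edges of these subgraphs, then to the second edges, and so on. We find that many blocks contain the same large labeled graph $D$. Shift so that a spanning tree of $D$ has identity labels, and let $\Sigma$ be the set of labels of its arcs. Then $|\langle\Sigma\rangle|>\kappa$.

We now construct new strands from left to right, performing one operation in each of these blocks. While a new strand follows the old strand $s$, its potential is $hp_s$ for some \emph{offset} $h$, which is initially $1$. Suppose that new strands with offsets $h$ and $h'$ follow $s$ and $t$, and that $D$ has an arc from $s$ to $t$ with label $y$. At the corresponding vertex they meet with value $hyh'^{-1}$. We can \emph{record} this vertex. Alternatively we can \emph{exchange} the two strands there, which changes their offsets to $hy$ and $h'y^{-1}$.

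Exchanges along the spanning tree preserve offsets and generate all permutations of the strands. So, for two fixed new strands and any $y\in\Sigma$, at most $d^2+1$ operations let us record $hyh'^{-1}$ or replace $(h,h')$ by $(hy,h'y^{-1})$. The latter step is undone by using $y^{-1}$. Hence we can record every element of $\Pi_q$, along with one extra vertex at each end, using a number of blocks which is bounded in terms of $q$ and $w$. Claim~\ref{clm:strands} gives $|\Pi_q|\le q$, contradicting Lemma~\ref{lem:palindromes}.
\end{proof}

\subsection*{Routers}

A \emph{router} is a family of pairwise edge-disjoint connected subgraphs of $G$, each with all degrees even and positive, any two of which share a vertex. Each vertex of $G$ is in at most two members.

\begin{lemma}\label{lem:largeRouter}
There is an $m_0$ such that no router has $m_0$ large members.
\end{lemma}
\begin{proof}
Take a router with sufficiently many members, all of them large. Add each component formed by the unused edges to a member which it meets. Now the members partition $E(G)$. An \emph{exit} of a member $R$ is a vertex of degree $2$ in $R$; it lies in exactly one other member.

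For each $R$, fix an Eulerian circuit $P$ of $R$ which starts at an exit. The group of $R$ is generated by $\gamma(P)$ and the values of $P$. Choose at most $q$ components of the crossing graph of $P$ whose values, together with $\gamma(P)$, generate more than $q$ elements. Mark the start of $P$. By Lemma~\ref{lem:span}, we can also mark an exit in the span of each chosen component. The other members which contain a marked exit of $R$ are its \emph{supports}. There are at most $q+1$ of them.

\begin{claim}\label{clm:splice}
Let $v$ be an unmarked exit of $R$, and let $H$ be a subgroup of order at most $q$. Then $R$ has a circuit at $v$ with label outside $H$ such that the remaining edges of $R$, if there are any, form a circuit through a marked exit.
\end{claim}
\begin{proof}
Restart $P$ at $v$, which does not change its crossing graph. Each chosen component has a vertex whose positions separate two marked exits in the cyclic order. So its span still contains a marked exit. The chosen values and $\gamma(P)$ still generate more than $q$ elements, because they generate the group of closed walks which follow $P$ and jump only at chosen vertices.

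If $\gamma(P)\notin H$, take $P$. Otherwise Lemma~\ref{lem:move} gives an Eulerian circuit $P'$ of $R$ with $\gamma(P')\in H$, and a vertex $u$ with $x_u^{P'}\notin H$ such that $P'[u]$ contains a marked exit. Skipping $P'[u]$ gives a circuit with label $x_u^{P'}\gamma(P')\notin H$.
\end{proof}

Let $R_0$ be the member containing $e_0$. As the number of supports is bounded, we can select $(q+2)(2q+1)$ other members, none of which supports another. Call $n=q+2$ of them $R_1,\dots,R_n$. Choose vertices $u_j$ in $R_j\cap R_{j+1}$ for $0\le j\le n$, where $R_{n+1}=R_0$. Splitting each of $R_1,\dots,R_n$ into two trails from $u_{j-1}$ to $u_j$ gives a ladder.

Assign $2q$ further selected members to each $R_j$. Some $q$ of them meet the same one of its two trails, at distinct unmarked exits $v_1,\dots,v_q$ in this order. Working backwards from $v_q$, we offer at each $v_i$ the option of splicing in one circuit from Claim~\ref{clm:splice}. Suppose that the later options give a set $\Omega$ of labels for the part of the trail after $v_i$, and that $|\Omega|\le q$. The subgroup $H=\{h:h\Omega=\Omega\}$ has order at most $q$. A circuit with label outside $H$ therefore increases the number of labels. So in the end this trail has at least $q+1$ possible labels.

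Every choice of options gives a ladder, since all leftover circuits meet unselected members. Choosing options for $j=1,\dots,q+1$ in turn, we can make the values at $u_1,\dots,u_{q+1}$ distinct. This contradicts Lemma~\ref{lem:ladder}.
\end{proof}

To enlarge the groups in a router, we use the following consequence of Pap's theorem~\cite{Pap}.

\begin{theorem}[{\cite[Corollary~3.2]{MMW}}]\label{thm:pap}
Let $x$ be a vertex of a graph labeled over any group, let $H$ be a subgroup, and let $m\ge1$. Either there are $m$ edge-disjoint circuits at $x$ with labels outside $H$, or some set of at most $2m-2$ edges meets every such circuit.
\end{theorem}

\begin{lemma}\label{lem:smallRouter}
There are $m_1$ and $z$ such that, for every router with at least $m_1$ members, some member is contained in a small component of $G-Z$ for some set $Z$ of at most $z$ edges.
\end{lemma}
\begin{proof}
We prove this for routers whose members all have $\ord\ge j$, by downward induction on $j$. For $j=\kappa+1$ it holds vacuously by Lemma~\ref{lem:largeRouter}. Let $j\le\kappa$, and suppose that $m$ members suffice for $j+1$. We are done if we find an \emph{improvement}, by which we mean a router with $m$ members, each of which has $\ord>j$ and contains an old member. So assume that there is none.

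Then there are no $m$ disjoint sets of at most three members whose unions have $\ord>j$. After discarding fewer than $3m$ members, every union of at most three members has $\ord=j$. Fix a member $R_0$, and let $H$ be its group at a vertex $v_0$. For each vertex $v$ of a member $R$, shift at $v$ by the label of a walk from $v_0$ to $v$ in $R_0\cup R$. The right $H$-coset of this label does not depend on the walk or on $R$, since each $R_0\cup R\cup R'$ has group $H$. So now all members are labeled over $H$, and each has group $H$ at each of its vertices.

Keep disjoint families $\mathcal F_0,\dots,\mathcal F_{12m}$ of $6m$ members each, and discard the rest. For $i\ge1$, pair the members of $\mathcal F_i$ with those of $\mathcal F_0$, and choose a common vertex of each pair. Obtain $G_i$ from $G$ by deleting the edges of the members of $\mathcal F_i$, and joining a new vertex $x$ to the chosen vertices by edges with label $1$. Apply Theorem~\ref{thm:pap} to $G_i$.

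Suppose that we get $m$ circuits. We may assume that each uses only two edges at $x$. Removing those edges leaves a trail $P$ with label outside $H$ from a member $R\in\mathcal F_i$ to another member $R'\in\mathcal F_i$. Assign a third member $R''\in\mathcal F_i$ to $P$, so that all $3m$ of these members are distinct. The graph $R\cup R'$ splits into two trails between the ends of $P$, and one of them meets $R''$. The union of that trail, $P$, and $R''$ is connected, has even degrees, and has a group which properly contains $H$. These $m$ unions form an improvement, a contradiction.

So for each $i\ge1$ we get a set $Z_i$ of at most $2m-2$ edges. It meets fewer than $2m$ of the families, and it does not meet $\mathcal F_i$. Hence there are three indices, say $1$, $2$, and $3$, such that $Z'=(Z_1\cup Z_2\cup Z_3)\cap E(G)$ contains no edge of a member of $\mathcal F_1\cup\mathcal F_2\cup\mathcal F_3$. Call a member \emph{intact} if it avoids $Z'$. Let $B_0$ be the union of the intact members, and let $B$ be the maximal $2$-edge-connected subgraph of $G-Z'$ containing $B_0$.

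We claim that $B$ has group $H$; the argument follows~\cite[Lemma~3.3]{MMW}. Otherwise, build $B$ from $B_0$ by adding ears, and consider the first ear which enlarges the group. By Menger's theorem, its ends are joined to $B_0$ by edge-disjoint paths in the graph built before it. This gives a trail $P$ with label outside $H$, with both ends in $B_0$, and with no edge in $B_0$. For some $i\in\{1,2,3\}$, both ends lie in intact members outside $\mathcal F_i$. The union of all intact members outside $\mathcal F_i$ is $2$-edge-connected. It contains the ends of two edges of $G_i-Z_i$ at $x$, because $|Z_1|+|Z_2|+|Z_3|\le6m-6$. By Menger's theorem, $P$ extends to a circuit at $x$ in $G_i-Z_i$ with label outside $H$. This contradiction proves the claim.

Each edge of $G-Z'$ which leaves $B$ is a bridge of $G-Z'$. Since $G$ has no bridge, each leads to a separate piece containing an end of an edge in $Z'$. Adding these at most $2|Z'|$ edges to $Z'$ gives the required set $Z$.
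\end{proof}

\subsection*{Combining the two cases}

We use two known results about walls. Recall that a \emph{tangle} of order $\theta$ designates a \emph{minor side} of each separation of order less than $\theta$, so that no minor side contains every vertex and no three minor sides cover the graph.
\begin{enumerate}
\item[(W1)] For each $h$ there is a $\theta\ge h$ such that, given a tangle of order $\theta$, the graph has a wall of height at least $h$ with no row contained in the minor side of a separation of order less than $h$. This is the wall form of the theorem of Robertson, Seymour, and Thomas~\cite{RST}.
\item[(W2)] For each $r$, given a sufficiently high wall in a $4$-edge-connected graph, there is an immersion of the $r\times r$ grid whose branch vertices are diagonal vertices of the wall. In particular, they lie in distinct rows. This is due to Chudnovsky, Dvo\v r\'ak, Klimo\v sov\'a, and Seymour~\cite[1.5]{CDKS}.
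\end{enumerate}
Call $S\subseteq V(G)$ \emph{well-linked} if $|\delta(Y)|\ge\min(|S\cap Y|,|S\setminus Y|)$ for all $Y\subseteq V(G)$. Let $z$ be as in Lemma~\ref{lem:smallRouter}.

\begin{lemma}\label{lem:linked}
There is an $s$ such that, for every well-linked set $S$ with $|S|\ge s$, there is a set $Z$ of at most $z$ edges for which some small component of $G-Z$ contains more than $z$ vertices of $S$.
\end{lemma}
\begin{proof}
In a big enough grid, the boundaries of the squares with opposite corners $(i,i)$ and $(i+m_1+z,i+m_1+z)$, for $1\le i\le m_1$, are edge-disjoint and pairwise intersecting. Choose $h>z$ so that (W2) gives this grid, take $\theta$ from (W1), and let $s=15\theta+1$.

Since $G$ is $4$-regular and $S$ is well-linked, every separation of order less than $\theta$ has a side with at most $5\theta$ vertices of $S$. These sides define a tangle. By (W1) and (W2), we get a wall and a router with $m_1$ members, each of which meets more than $z$ rows. Let $Y$ be the vertex set of the small component from Lemma~\ref{lem:smallRouter}. As $|\delta(Y)|\le z$, the graph $G[Y]$ contains a whole row. It is one side of a separation of order at most $z$, so it is not the minor side. Thus $|S\cap Y|>5\theta>z$.
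\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
For $X\subseteq V(G)$, let $\tau(X)$ be the least number of edges whose deletion from $G[X]$ leaves only small components. Put $w=4s+2z+4$. We claim that each set $X$ with $|X|\ge2$ and $|\delta(X)|\le w$ has a proper subset $X'$ with
\[
|\delta(X')|\le w\qquad\text{and}\qquad\tau(X')\ge(\tau(X)-w)/2 .
\]
If $X$ can be partitioned into two non-empty sets whose cuts both have size at most $w$, then one of them works. So assume that it cannot. Splitting off a single vertex shows that $|\delta(X)|>w-4$.

For $X_1\subseteq X$, let $\beta(X_1)$ count the edges of $\delta(X)$ with an end in $X_1$. In any partition of $X$ into non-empty sets $X_1$ and $X_2$, one part has a bigger cut than $X$. So at least $\min(\beta(X_1),\beta(X_2))$ edges join $X_1$ to $X_2$. It follows that the set $S$ of vertices of $X$ incident with $\delta(X)$ is well-linked, and $|S|\ge s$. Let $Y$ be the vertex set of the component from Lemma~\ref{lem:linked}, and put $X'=X\setminus Y$. At most $z$ edges join $X\cap Y$ to $X'$, while $\beta(X\cap Y)>z$. Hence $\beta(X')\le z$ and $|\delta(X')|\le2z$. Also $\tau(X)\le\tau(X')+z$. This proves the claim.

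Starting from $V(G)$, the claim gives a decreasing sequence of sets whose cuts have size at most $w$. It ends with $\tau=0$, and $\tau+w$ shrinks by at most a factor of two at each step. So if $\tau(V(G))$ is big enough, there is a subsequence of any prescribed length along which $\tau$ drops by more than $w$ at every step. For consecutive terms $X\supset X'$ we have $\tau(X)\le\tau(X')+\tau(X\setminus X')+w$. Thus $G[X\setminus X']$ has a large component. Lemma~\ref{lem:nested} now shows that $\tau(V(G))$ is bounded.
\end{proof}

\section{The general case}\label{sec:general}

The first part of Theorem~\ref{thm:main} fails without connectivity. Let $x$ and $s$ generate the infinite dihedral group, with $s^2=1$ and $sxs=x^{-1}$. Take a path with every edge doubled, and label each pair by $1$ and $x$. Put $a=b$ at one end and a loop labeled $s$ at the other. There is only one label, but $A$ must be trivial and $Z$ must meet every pair. So, as in~\cite{KMM}, we describe the $3$-edge-connected parts separately.

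A \emph{core} is a maximal set of vertices which are pairwise $3$-edge-connected. Let $X$ be a core, and let $T$ be an Eulerian trail from $a$ to $b$. Form $G(X,T)$ from $G[X]$ by adding an edge for each excursion of $T$ which leaves $X$ and returns to it, with the same ends and label. Its two terminals are the first and last vertices of $T$ in $X$. By~\cite[Lemma~4.2]{KMM}, this graph is $3$-edge-connected and has an Eulerian trail between its terminals.

\begin{theorem}\label{thm:general}
Let $(G,\gamma)$ be any connected group-labeled graph with an Eulerian trail from $a$ to $b$.
\begin{enumerate}
\item If these trails have at most $k$ labels, then every $G(X,T)$ is $f(k)$-tame.
\item If for each core $X$ the graph $G(X,T)$ is $t_X$-tame for all $T$, then these trails have at most $\prod_X g(t_X)$ labels.
\end{enumerate}
\end{theorem}
\begin{proof}
An Eulerian trail of $G(X,T)$ between its terminals extends to one of $G$ by restoring the excursions and the initial and final segments of $T$. Distinct labels remain distinct. So the first part follows from Theorem~\ref{thm:main}.

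For the second part we use induction on the number of cores, with the reduction from the proof of~\cite[Theorem~4.3]{KMM}. The case of one core is Theorem~\ref{thm:main}. Otherwise, by~\cite[Lemma~4.1]{KMM}, some core $X$ has $b\notin X$ and $|\delta(X)|\le2$. Every Eulerian trail traverses $G[X]=G(X,T)$ in one piece. Read in a fixed direction, this piece has at most $g(t_X)$ possible labels. Fix one of them. If $a\in X$, delete $X$ and start at its neighbor. If $a\notin X$, replace $X$ and $\delta(X)$ by one edge with the corresponding label. The cores of the new graph are the other cores of $G$, and each labeled graph obtained from one of them is also obtained in $G$. The bound follows by induction.
\end{proof}

Cores with $t_X=1$ contribute nothing to the product. The bound must depend on the number of other cores. For example, take a path from $a$ to $b$ with a loop at each vertex labeled by a generator of $\mathbb Z$. Every core is $2$-tame, but the number of labels grows with the length of the path.

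\section{An algorithm for torsion-free groups}\label{sec:algorithm}

As in~\cite{KMM}, suppose that labels are given as words and that we have an oracle for the word problem.

\begin{corollary}\label{cor:algorithm}
Fix $k$. Given a $3$-edge-connected graph labeled over a torsion-free group, we can in polynomial time either list all labels of Eulerian trails from $a$ to $b$, or correctly report that there are more than $k$.
\end{corollary}
\begin{proof}
We may assume that such a trail exists. For each set $Z$ of fewer than $f(k)$ edges, shift along a spanning forest of $G-Z$ and test whether all labels outside $Z$ are the identity. If no set passes, then there are more than $k$ labels by Theorem~\ref{thm:main}.

Otherwise the label of an Eulerian trail depends only on the order and directions in which it uses $Z$. For each of these boundedly many patterns, we test whether $G-Z$ has edge-disjoint paths joining the appropriate ends, using the algorithm of Robertson and Seymour~\cite{GM13}. If it does, then the unused edges form a graph with even degrees and can be spliced in. So the pattern occurs exactly when the test succeeds.
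\end{proof}

\end{document}
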